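\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\title{The hypergraph index and embeddings of thick spaces in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the hypergraph index controls embeddings into Coxeter groups, and not only quasi-isometries between them. If a space which is thick of order $n\ge1$ is quasi-isometrically embedded in an arbitrary Coxeter group, then it lies near a coset of a special subgroup of hypergraph index at most $n$. This remains true for Lipschitz embeddings whose compression grows faster than $\sqrt r$, and it fails at $\sqrt r$. We also bound the index for every positive compression exponent. As an application, we show that the orders of algebraic thickness of right-angled Coxeter groups of hypergraph index $h\ge1$ are exactly $h,h+1,\dots,2h-1$.
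\end{abstract}

\section{Introduction}

Divergence and thickness have become standard tools for telling Coxeter groups apart up to quasi-isometry \cite{DT,BHS,Lev19,Lev22,DNST}. Much less is known about quasi-isometric embeddings, which can be very flexible even among right-angled groups \cite{BBP}.

The hypergraph index of a Coxeter system is an element of $\{0,1,2,\dots\}\cup\{\infty\}$ which can be read off from the presentation. Levcovitz introduced it for right-angled Coxeter groups and proved that it is a quasi-isometry invariant of the $2$--dimensional ones \cite{Lev19}. He later removed the restriction on dimension, by showing that a right-angled Coxeter group of index $h$ is thick of order exactly $h$ and has divergence $r^{h+1}$ \cite{Lev22}. Dani, Naqvi, Soroko and Thomas defined the index for all Coxeter systems and proved the corresponding upper bounds on thickness and divergence \cite{DNST}.

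These results concern the group as a whole. For embeddings, the closest earlier result is due to Behrstock, Dru\c{t}u and Mosher: a thick space quasi-isometrically embedded in a relatively hyperbolic group stays near a peripheral coset \cite{BDM}. The minimal peripheral subgroups of a Coxeter group are special subgroups \cite[Appendix]{BHS}. This gives no information when the target is itself thick. We show that the hypergraph index locates the image in that case too.

Say that a map $f$ between metric spaces has \emph{compression} $\rho$, where $\rho$ is non-decreasing, if there is a constant $K$ such that
\[ \rho(d(x,y))\le d(f(x),f(y))\le K\,d(x,y)+K\qquad\text{for all }x,y. \]
We write $\rho\gg r^\alpha$ if $\rho(r)/r^\alpha\to\infty$. All Coxeter groups are finitely generated.

\begin{introtheorem}\label{thmA}
Let $W$ be a Coxeter group, let $n\ge1$, and let $X$ be thick of order at most $n$. Let $f:X\to W$ be a quasi-isometric embedding or, more generally, a map with compression $\rho\gg\sqrt r$. Then $f(X)$ lies in a bounded neighborhood of a coset of a special subgroup of hypergraph index at most $n$.
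\end{introtheorem}

In particular, $X$ may be any Coxeter group of hypergraph index at most $n$. When $f$ is coarsely surjective we recover the invariance theorem of \cite{Lev19}, with no hypothesis on the dimension or the angles (Corollary \ref{cor_qi}). The restriction $n\ge1$ is necessary (Example \ref{ex_five}), and the hypothesis on the compression is optimal:

\begin{introtheorem}\label{thmB}
There are a right-angled Coxeter group $W$, a constant $C$ and a map $f:\Z^2\to W$ with compression $\sqrt r/C-C$ whose image does not lie in a bounded neighborhood of any coset of a special subgroup of hypergraph index at most $1$.
\end{introtheorem}

Below the threshold, the loss in the index is still bounded. Theorem \ref{thmA} is the case $k=1$ of the following.

\begin{introtheorem}\label{thmC}
Let $W$ be a Coxeter group, let $n,k\ge1$, and let $X$ be thick of order at most $n$. If $f:X\to W$ has compression $\rho\gg r^{1/(k+1)}$, then $f(X)$ lies in a bounded neighborhood of a coset of a special subgroup of hypergraph index at most $n+k-1$.
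\end{introtheorem}

No such statement holds for arbitrary coarse embeddings, since $\Z^2$ embeds as a horosphere in a cocompact reflection group of $\mathbb H^3$. We do not know whether the exponent $1/(k+1)$ is optimal for $k\ge2$.

Theorem \ref{thmA} also constrains subgroups. Levcovitz proved that a right-angled Coxeter group of index $h\ge1$ is algebraically thick of order at most $2h-1$, and he gave examples where this order exceeds $h$ \cite[Sections 6 and 7]{Lev19}. We show that his bound is sharp for every $h$, so the gap between the two orders of thickness is unbounded.

\begin{introtheorem}\label{thmD}
Let $h\ge1$. There is a right-angled Coxeter group of hypergraph index $h$ which is algebraically thick of order exactly $a$ if and only if $h\le a\le 2h-1$. The group can be taken $2$--dimensional.
\end{introtheorem}

The proof of Theorem \ref{thmC} uses neither quasiflats nor disk diagrams. We label short sequences of walls by cosets of special subgroups, so that sequences which cross get the same label. We then follow the first $a$ walls between a base point and a distant moving point. Unless one label accounts for nearly all of these walls, replacing them costs a path of length about $a^{k+1}$. The induction on $k$ is inspired by the fences of \cite{Lev22}. The link between crossing walls and special subgroups is the Grid Lemma of Caprace and Przytycki \cite{CM}, which Cashen, Chu and Tao have used to study Morse geodesics \cite{CCT}.

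Section \ref{sec_back} collects background, and Section \ref{sec_blocks} defines the labels. Section \ref{sec_paths} contains the estimate on paths which avoid a ball. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{sec_emb}, Theorem \ref{thmB} in Section \ref{sec_sharp}, and Theorem \ref{thmD} in Section \ref{sec_alg}.

\section{Background}\label{sec_back}

We write $B(z,r)$ for an open ball and $N_C(Y)$ for a closed neighborhood.

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with $S$ finite. We give $W$ the word metric, and paths are edge paths in the Cayley graph. A subset $T\subset S$ generates the \emph{special subgroup} $W_T$, and $T$ is \emph{spherical} if $W_T$ is finite. The set of elements of $S\setminus T$ commuting with all of $T$ is denoted $T^\perp$. Conjugates of special subgroups are \emph{parabolic}. The stabilizer of the coset $gW_T$ is $gW_Tg^{-1}$. We use the following standard facts \cite{Dav,Deo,Kra}.

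\begin{itemize}
\item[(P1)] Intersections of parabolic subgroups are parabolic. A parabolic subgroup contained in $W_T$ is conjugate in $W_T$ to some $W_J$ with $J\subset T$. If $g$ is the shortest element of $W_TgW_T$, then $W_T\cap gW_Tg^{-1}=W_{T\cap gTg^{-1}}$.
\item[(P2)] Let $J$ be irreducible and non-spherical. The centralizer of $W_J$ is $W_{J^\perp}$. If $gW_Jg^{-1}=W_{J'}$, then $J'=J$ and $g\in W_{J\cup J^\perp}$.
\item[(P3)] A special subgroup of finite index contains every non-spherical irreducible component of $S$.
\end{itemize}

\subsection{Walls}

Each reflection determines a \emph{wall}, which divides $W$ into two half-spaces. Let $\cS(x,y)$ be the set of walls separating $x$ from $y$. A geodesic from $x$ to $y$ crosses exactly these walls, once each. Two walls \emph{cross} if all four intersections of their half-spaces are non-empty. A wall \emph{crosses} a coset $gW_T$ if it separates two points of the coset. This happens exactly when its reflection stabilizes the coset.

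The walls can be divided into finitely many \emph{colors} so that walls of the same color never cross: take the orbits of a torsion-free normal subgroup of finite index \cite[Lemma 1]{DJ}. We fix such a coloring, with $N$ colors.

Let $m\ge 2$ be even. A \emph{row} is a sequence $\sigma$ of $m$ walls bounding strictly nested half-spaces. Let $P(\sigma)$ be the smallest parabolic subgroup containing the reflections in the two middle walls of $\sigma$. It is infinite. The next statement is a special case of the Grid Lemma.

\begin{lemma}[{Caprace--Przytycki, \cite[Lemma 2.8]{CM}}]\label{lem_grid}
There is an even number $m$, depending only on $(W,S)$, with the following property. If every wall of a row $\sigma$ crosses every wall of a row $\tau$, then either $P(\sigma)$ and $P(\tau)$ lie in a common irreducible affine parabolic subgroup of rank at least $3$, or they are irreducible and commute.
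\end{lemma}

We fix this $m$ and put $c=mN$.

\subsection{Thick spaces}

An \emph{$M$--chain} is a finite sequence of points in which consecutive points are at distance at most $M$. We need only the following form of thickness.

\begin{definition}\label{def_thick}
A family $\cY$ of unbounded metric spaces is \emph{thick of order $0$} if there is a constant $M$ such that the following holds for all $Y\in\cY$, all $r\ge M$ and all $x,y\in Y$ with $d(x,y)\le100r$. There is an $M$--chain in $Y$ from $x$ to $y$ with at most $Mr$ steps. Moreover, if $o\in Y$ is at distance at least $r/10$ from $x$ and $y$, there is such a chain which misses $B(o,r/M)$.

A family is \emph{thick of order at most $n$}, for $n\ge 1$, if there is a constant $C$ and each member has a collection of subspaces, called \emph{pieces}, such that:
\begin{enumerate}
\item the $C$--neighborhoods of the pieces cover the member;
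\item any two pieces of the member are joined by a finite sequence of its pieces in which $Y\cap N_C(Y')$ is unbounded for consecutive terms $Y,Y'$;
\item the pieces of all members form a family which is thick of order at most $n-1$.
\end{enumerate}
A space $X$ is thick of order at most $n$ if the family $\{X\}$ is.
\end{definition}

\begin{remark}
A geodesic space which is strongly thick of order at most $n$ in the sense of \cite{BD}, the notion used in \cite{Lev19,Lev22,DNST}, satisfies Definition \ref{def_thick}. Only order $0$ needs comment. There the pieces are uniformly quasi-convex, which provides the chains, and their rescaled ultralimits have no cut points. Suppose the second condition fails for $M=j$ and data $Y_j,r_j,x_j,y_j,o_j$. Then $d(o_j,x_j)=O(r_j)$, by quasi-convexity. The ultralimit of the spaces $Y_j$, rescaled by $1/r_j$ and based at $x_j$, is bi-Lipschitz to a geodesic space. So it contains a path from $\lim x_j$ to $\lim y_j$ missing $\lim o_j$. Approximating this path by finitely many short quasi-geodesics gives chains with $O(r_j)$ steps which stay a fixed multiple of $r_j$ away from $o_j$, a contradiction.
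\end{remark}

Following \cite{BD}, a finitely generated group is \emph{algebraically thick of order $0$} if it is wide, that is, it is infinite and its asymptotic cones have no cut points. It is \emph{algebraically thick of order at most $n$} if it has finitely many quasi-convex subgroups, each algebraically thick of order at most $n-1$, which generate a subgroup of finite index, and any two of which are joined by a sequence of these subgroups whose consecutive intersections are infinite and coarsely connected. Such a group is thick of order at most $n$ \cite[Proposition 4.3]{BD}, and it is not virtually cyclic. Quasi-convex subgroups are undistorted.

\section{Lambda hypergraphs, blocks and labels}\label{sec_blocks}

We recall the hypergraph index from \cite{DNST}. For right-angled groups it is the index of \cite{Lev19}.

\begin{definition}
A subset of $S$ is \emph{wide} if it has two non-spherical irreducible components, or an irreducible affine component of rank at least $3$. A \emph{slab} is a non-wide set $A\cup A^\perp$, where $A$ is minimal non-spherical and $A^\perp\ne\emptyset$. The \emph{hyperedges} of $\Lambda_0=\Lambda_0(S)$ are the maximal wide subsets and the slabs.

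Give $\Lambda_i$ the equivalence relation generated by ``$T\cap T'$ is non-spherical''. The \emph{parent} $\hat T$ of $T\in\Lambda_i$ is the union of the hyperedges equivalent to $T$, and $\Lambda_{i+1}$ is the set of parents. The \emph{hypergraph index} is the least $h$ with $S\in\Lambda_h$. It is $\infty$ if there is no such $h$, or if there is no wide subset.
\end{definition}

By \cite{DNST}, a Coxeter group of finite index $h$ is strongly thick of order at most $h$, and a Coxeter group is wide if and only if its index is $0$.

\begin{definition}
A hyperedge of $\Lambda_i$ is \emph{essential} if it arises from a maximal wide subset by taking parents $i$ times. An \emph{$i$--block} is a coset $\beta=gW_T$ with $T\in\Lambda_i$ essential. Its \emph{parent} is the $(i+1)$--block $\hat\beta=gW_{\hat T}\supset\beta$. The level $i$ is part of the data of a block.
\end{definition}

\begin{lemma}\label{lem_index}
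If $T\in\Lambda_i$ is essential, then $(W_T,T)$ has hypergraph index at most $i$.
\end{lemma}
\begin{proof}
A hyperedge of $\Lambda_0(S)$ contained in $T$ is a hyperedge of $\Lambda_0(T)$. Enlarging sets keeps their intersections non-spherical. So, by induction on $j$, every hyperedge of $\Lambda_j(S)$ contained in $T$ lies in a hyperedge of $\Lambda_j(T)$. Hence $T\in\Lambda_i(T)$. Also $T$ contains a wide subset.
\end{proof}

\begin{lemma}\label{lem_parent}
Two $i$--blocks have the same parent if their stabilizers have infinite intersection. This is the case if one block has unbounded intersection with a neighborhood of the other.
\end{lemma}
\begin{proof}
Let the blocks be $gW_T$ and $g'W_{T'}$, and choose a minimal infinite parabolic subgroup in the intersection of their stabilizers. By (P1) we may choose $g,g'$ so that this subgroup is $gW_Ag^{-1}=g'W_{A'}g'^{-1}$, where $A\subset T$ and $A'\subset T'$ are minimal non-spherical. By (P2), $A=A'$ and $g^{-1}g'\in W_{A\cup A^\perp}$. In particular $\hat T=\hat T'$. If $A^\perp\ne\emptyset$, then $A\cup A^\perp$ is wide or is a slab. It therefore lies in a hyperedge of $\Lambda_i$, and that hyperedge is equivalent to $T$. So in all cases $A\cup A^\perp\subset\hat T$, and the parents agree.

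For the second statement, there are $w\in W$ and infinitely many $x_j$ in the first block with $x_jw$ in the second. The elements $x_jx_1^{-1}$ stabilize both blocks.
\end{proof}

\begin{definition}
Let $k\ge1$. A $k$--block is the \emph{$k$--label} of a row $\sigma$ if it is the parent of a $(k-1)$--block whose stabilizer contains $P(\sigma)$.
\end{definition}

By Lemma \ref{lem_parent}, a row has at most one $k$--label. Labels are $W$--equivariant.

\begin{lemma}\label{lem_label}
Let $\sigma,\tau$ be rows and let $k\ge1$.
\begin{enumerate}
\item If $\sigma$ has $k$--label $\beta$, then some wall of $\sigma$ crosses $\beta$.
\item If every wall of $\sigma$ crosses a $(k-1)$--block $\beta$, then $\sigma$ has $k$--label $\hat\beta$.
\item If every wall of $\sigma$ crosses every wall of $\tau$, then both rows have a $k$--label, and these labels are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
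The first two statements are immediate from the definitions. For the third, it suffices to show that $P(\sigma)$ and $P(\tau)$ stabilize a common $0$--block. This is clear in the affine case of Lemma \ref{lem_grid}. In the other case write $P(\sigma)=gW_Jg^{-1}$. By (P2), the infinite group $P(\tau)$ lies in $gW_{J^\perp}g^{-1}$. So $J\cup J^\perp$ is wide, and both groups stabilize $gW_{J\cup J^\perp}$.
\end{proof}

\section{Paths which avoid a ball}\label{sec_paths}

\subsection{Defects and moves}

A \emph{spoke} is a row whose walls have one color, with no wall of that color lying between two consecutive ones. We identify a spoke with its set of walls. An \emph{interval} is a subset $V$ of some $\cS(x,y)$ which contains every wall lying between two of its walls. The walls of one color in $V$ form a sequence, and the spokes in $V$ are the runs of $m$ consecutive terms of these $N$ sequences. For a $k$--block $\beta$, define the \emph{defect}
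\[ e_\beta(V)=|V|-\#\{\text{spokes in $V$ with $k$--label }\beta\}. \]
Counting one color at a time gives the following, for intervals $V,V',V_i$.
\begin{itemize}
\item[(D1)] If $V\subset V'$, then $0\le e_\beta(V)\le e_\beta(V')$.
\item[(D2)] If $V=V_1\sqcup\dots\sqcup V_j$, then $e_\beta(V)\le\sum e_\beta(V_i)$. If $j=2$, also $e_\beta(V)\ge e_\beta(V_1)+e_\beta(V_2)-c$.
\item[(D3)] If all spokes in $V$ have label $\beta$, then $e_\beta(V)\le c$. If $V$ contains no spoke, then $|V|\le c$.
\item[(D4)] If $\beta\ne\beta'$ are $k$--blocks, then $e_\beta(V)+e_{\beta'}(V)\ge|V|$.
\end{itemize}
We say that $\beta$ \emph{dominates} $V$ if $e_\beta(V)<|V|/2$. By (D4), at most one $k$--block does so. We apply this terminology to a geodesic through the set of walls it crosses.

Fix a base point $z\in W$. For a wall $H$, let $H^-$ be the half-space containing $z$ and $H^+$ the other one. Write $H<H'$ if $H'^+\subsetneq H^+$. Two incomparable walls in the same set $\cS(z,y)$ cross. An \emph{ideal} is a downward closed subset of some $\cS(z,y)$, and an \emph{$a$--ideal} is an ideal with $a$ elements. For example, the first $a$ walls crossed by a geodesic from $z$ form an $a$--ideal. Ideals, and their intersections and differences, are intervals. An ideal in $\cS(z,y)$ can be enlarged or reduced one wall at a time within $\cS(z,y)$.

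\begin{definition}
Two ideals $u,u'$ of the same size differ by a \emph{$k$--move} if either $|u\setminus u'|\le3c$, or there is a $k$--block $\beta$ with $e_\beta(u\setminus u')\le3c$ and $e_\beta(u'\setminus u)\le3c$.
\end{definition}

\begin{lemma}\label{lem_move}
\begin{enumerate}
\item Two $a$--ideals in the same set $\cS(z,y)$ differ by a $k$--move.
\item If $u,u'$ differ by a $k$--move, then $|e_\gamma(u)-e_\gamma(u')|\le4c$ for every $k$--block $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every wall of $u\setminus u'$ is incomparable with, and so crosses, every wall of $u'\setminus u$. If both sets contain spokes, then all their spokes have the same $k$--label by Lemma \ref{lem_label}(3). Otherwise both sets have at most $c$ elements. In either case (D3) applies.

(2) By (D2) it suffices to show that $e_\gamma(u\setminus u')$ and $e_\gamma(u'\setminus u)$ differ by at most $3c$. If $|u\setminus u'|\le 3c$ or $\gamma=\beta$, both lie in $[0,3c]$. Otherwise, by (D4), both lie within $3c$ below $|u\setminus u'|=|u'\setminus u|$.
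\end{proof}

The next lemma says that an ideal can be replaced quickly only if it is almost entirely of one label.

\begin{lemma}\label{lem_turn}
Let $u_0,\dots,u_J$ be $a$--ideals such that consecutive ones differ by a $k$--move. Put $E=|u_0\cap u_J|$, and suppose $a>E+12cJ$. Then there is a $k$--block $\beta$ with $e_\beta(u_i)\le E+12cJ$ for all $i$.
\end{lemma}
\begin{proof}
Note that $J\ge1$. Choose an ideal $v\subset u_0$ of size $E+3cJ+1$. More than $3cJ$ of its walls are not in $u_J$. So for some $j$ the interval $V=v\cap(u_j\setminus u_{j+1})$ has more than $3c$ elements. Hence there is a $k$--block $\beta$ with $e_\beta(u_j\setminus u_{j+1})\le3c$. By (D1), $V$ contains a spoke $\sigma$ with label $\beta$.

Let $V'=(u_j\cap u_{j+1})\setminus v$. A wall of $V'$ is not below a wall of $\sigma$, because $v$ is an ideal. It is not above a wall of $\sigma$, because $u_{j+1}$ is an ideal. All these walls lie in $u_j$, so every wall of $V'$ crosses every wall of $\sigma$. By Lemma \ref{lem_label}(3) and (D3), $e_\beta(V')\le c$.

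Now $u_j$ is the disjoint union of $u_j\setminus u_{j+1}$, of $V'$ and of $u_j\cap u_{j+1}\cap v$. So $e_\beta(u_j)\le4c+|v|$. By Lemma \ref{lem_move}(2), for every $i$ we have $e_\beta(u_i)\le4c+|v|+4cJ\le E+12cJ$.
\end{proof}

\subsection{Counting moves along a path}

Put $\lambda_k=2(100c)^{k-1}$.

\begin{proposition}\label{prop_count}
Let $a,k\ge1$ be integers. Suppose that $y$ and $y'$ are joined by a path of length $L$ which misses $B(z,\lambda_ka)$. Then any $a$--ideals $u\subset\cS(z,y)$ and $u'\subset\cS(z,y')$ are joined by at most $3(L/a^k+1)$ successive $k$--moves.
\end{proposition}
\begin{proof}
We induct on $k$. After subdividing the path, it suffices to show that three moves are enough when $L\le a^k$. Let $w=\cS(z,y)\cap\cS(z,y')$. If $|w|\ge a$, we pass through an $a$--ideal in $w$, which takes two moves by Lemma \ref{lem_move}(1). This settles $k=1$, since then $|w|\ge2a-L\ge a$.

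Suppose that $k\ge2$ and $|w|<a$. Put $b=100ca$, so that $\lambda_ka=\lambda_{k-1}b$. Choose ideals
\[ w\subset v\subset U\subset\cS(z,y),\qquad w\subset v'\subset U'\subset\cS(z,y'), \]
with $|v|=|v'|=a$ and $|U|=|U'|=b$. By Lemma \ref{lem_move}(1), it is enough to show that $v$ and $v'$ differ by a $k$--move.

By induction, $U$ and $U'$ are joined by at most $3(a^k/b^{k-1}+1)\le6a$ successive $(k-1)$--moves. Also $U\cap U'=w$. So Lemma \ref{lem_turn} gives a $(k-1)$--block $\beta$ with $e_\beta(U),e_\beta(U')\le73ca$. Since $|U\setminus v|\ge99ca$, the interval $U\setminus v$ contains more than $2c$ spokes with $(k-1)$--label $\beta$. More than $2m$ of them have the same color. Among these, some spoke $\tau$ lies strictly between the first and the last. The first and the last each contain a wall crossing $\beta$, by Lemma \ref{lem_label}(1). Hence every wall of $\tau$ crosses $\beta$. In the same way we find a spoke $\tau'\subset U'\setminus v'$ all of whose walls cross $\beta$. By Lemma \ref{lem_label}(2), $\tau$ and $\tau'$ have $k$--label $\hat\beta$.

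Divide $v\setminus v'=v\setminus w$ into three intervals, according to the position of a wall $H$ relative to $\beta$.
\begin{itemize}
\item \emph{$H$ crosses $\beta$.} Spokes in this interval have $k$--label $\hat\beta$ by Lemma \ref{lem_label}(2).
\item \emph{$\beta\subset H^-$.} Let $K\in\tau$. Then $K$ is not below $H$, since $K\notin v$. It is not above $H$, since $K^+$ meets $\beta$. So $H$ crosses $K$.
\item \emph{$\beta\subset H^+$.} Let $K\in\tau'$. Neither $H$ nor $K$ is in $w$. So $z\in H^-\cap K^-$, $y\in H^+\cap K^-$ and $y'\in H^-\cap K^+$. Finally $H^+\cap K^+$ contains a point of $\beta$. So $H$ crosses $K$.
\end{itemize}
By Lemma \ref{lem_label}(3), the spokes in the last two intervals also have $k$--label $\hat\beta$. Thus $e_{\hat\beta}(v\setminus v')\le3c$ by (D2) and (D3). By symmetry $e_{\hat\beta}(v'\setminus v)\le3c$.
\end{proof}

From now on we fix $k$ and put $\kappa=\max\{\lambda_k,10^4c\}$.

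\begin{corollary}\label{cor_detour}
Let $a\ge\kappa$ be an integer. Suppose that $y$ and $y'$ are joined by a path of length at most $a^{k+1}/\kappa$ which misses $B(z,\kappa a)$. Let $u\subset\cS(z,y)$ and $u'\subset\cS(z,y')$ be $a$--ideals.
\begin{enumerate}
\item For every $k$--block $\beta$ we have $|e_\beta(u)-e_\beta(u')|\le a/100$.
\item If $u\cap u'=\emptyset$, there is a $k$--block $\beta$ with $e_\beta(u),e_\beta(u')\le a/100$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{prop_count} gives $J\le6a/\kappa$ moves from $u$ to $u'$, and $12cJ\le a/100$. Apply Lemmas \ref{lem_move}(2) and \ref{lem_turn}.
\end{proof}

\begin{lemma}\label{lem_segment}
Let $a\ge\kappa$ be an integer and let $\gamma$ be a geodesic of length at least $100\kappa a$. Suppose that, for every vertex $z\in\gamma$ at distance at least $3\kappa a$ from both ends, the ends of $\gamma$ are joined by a path of length at most $a^{k+1}/\kappa$ which misses $B(z,\kappa a)$. Then there is a $k$--block $\beta$ such that $e_\beta(\gamma')\le|\gamma'|/10$ for every subsegment $\gamma'$ of length at least $100\kappa a$.
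\end{lemma}
\begin{proof}
For each such $z$, apply Corollary \ref{cor_detour}(2) to the $a$ walls of $\gamma$ preceding $z$ and the $a$ walls following it. We get a block $\beta(z)$ for which the following $a$ walls have defect at most $a/100$. For adjacent vertices these sets share $a-1$ walls, so $\beta(z)$ is a constant $\beta$ by (D1) and (D4). All but $7\kappa a$ edges of $\gamma'$ can be covered by disjoint segments of length $a$ which start at such vertices. By (D2), $e_\beta(\gamma')\le|\gamma'|/100+7\kappa a\le|\gamma'|/10$.
\end{proof}

\section{Embeddings of thick spaces}\label{sec_emb}

The image of a distorted embedding may have long thin protrusions, so we cannot apply Lemma \ref{lem_segment} to arbitrary pairs of its points. We use instead shortest geodesics between large subsets. A \emph{bridge} between finite non-empty sets $P,Q\subset W$ is a geodesic from $P$ to $Q$ of length $d(P,Q)$. Put $\mu=10^4\kappa^2$.

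\begin{proposition}\label{prop_bridge}
Let $a\ge\mu$ be an integer, and let $\mathcal P$ be a family of finite non-empty subsets of $W$. Suppose that for every ball $B$ of radius at most $\mu a$, possibly empty, any two points lying in members of $\mathcal P$ disjoint from $B$ are joined by a path of length at most $a^{k+1}/\mu$ which misses $B$. Then all bridges of length at least $\mu a$ between members of $\mathcal P$ are dominated by one and the same $k$--block.
\end{proposition}
\begin{proof}
Put $R=100\kappa^2a$, so that $\mu a=100R$. An \emph{anchor} is a vertex of one of these bridges at distance at least $2R$ from both of its ends. The empty ball shows that every bridge has length at most $a^{k+1}/\mu$.

We first claim that \emph{if $s\le R$, then two anchors outside $B(z,3s)$ are joined by a path of length at most $a^{k+1}/\kappa$ which misses $B=B(z,s)$.} Let $x\notin B(z,3s)$ be an anchor on a bridge $[p,q]$ from $P$ to $Q$. Suppose that $B$ contains points $b\in P\cup[p,x]$ and $b'\in[x,q]\cup Q$. Since the bridge is shortest, $d(b,b')$ is at least $d(p,x)\ge2s$ if $b\in P$, and at least $d(b,x)>2s$ if $b\in[p,x]$. This contradicts $d(b,b')<2s$. So we can follow the bridge from $x$ to a member of $\mathcal P$ disjoint from $B$, without meeting $B$. Do this for both anchors and apply the hypothesis. The total length is at most $3a^{k+1}/\mu$, which proves the claim.

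Let $x,x'$ be anchors with $d(x,x')\ge3R$. By the claim with $s=\kappa a$, Lemma \ref{lem_segment} applies to a geodesic from $x$ to $x'$. It gives a block $\beta(x,x')=\beta(x',x)$, namely the one which dominates $\cS(x,x')$.

Let $x''$ be another anchor with $d(x,x'')\ge3R$, and put $a_1=100\kappa a$. Let $u'$ and $u''$ consist of the first $a_1$ walls on geodesics from $x$ to $x'$ and to $x''$. They have defect at most $a_1/10$ for $\beta(x,x')$ and $\beta(x,x'')$ respectively. By the claim with $z=x$ and $s=R=\kappa a_1$, Corollary \ref{cor_detour}(1) applies with $a_1$ in place of $a$. So $e_{\beta(x,x')}(u'')\le a_1/10+a_1/100$, and (D4) gives $\beta(x,x')=\beta(x,x'')$.

Finally, take two bridges $\gamma_1,\gamma_2$ of length at least $100R$, with outermost anchors $x,x'$ and $y,y'$. Then $e_{\beta(x,x')}(\gamma_1)\le|\gamma_1|/10+4R$, so $\beta(x,x')$ dominates $\gamma_1$. Likewise $\beta(y,y')$ dominates $\gamma_2$. Since $d(y,y')\ge96R$, we may assume that $d(x,y)\ge3R$. Then $\beta(x,x')=\beta(x,y)=\beta(y,y')$.
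\end{proof}

\textbf{For the next lemma we fix a map $f:X\to W$ with constant $K$ and compression $\rho\gg r^{1/(k+1)}$.}

\begin{lemma}\label{lem_base}
Let $\cY$ be a family of subspaces of $X$ which is thick of order $0$, and let $C\ge0$. There are a constant $D$ and $k$--blocks $\beta(Y)$, for $Y\in\cY$, such that $f(Y)\subset N_D(\beta(Y))$, and $\beta(Y)=\beta(Y')$ whenever $Y\cap N_C(Y')$ is unbounded.
\end{lemma}
\begin{proof}
Take $M\ge C+10$ as in Definition \ref{def_thick}, and put $K'=K(M+1)$. Joining the images of consecutive points by geodesics turns an $M$--chain into a path in $W$, with length at most $K'$ per step. We call it the \emph{trace} of the chain.

Let $r\ge M$ and $x\in Y\in\cY$. An \emph{$r$--arc at $x$} is an $M$--chain in $Y$ with at most $Mr$ steps which starts at $x$, stays within $2r$ of $x$, and ends at distance at least $r$ from $x$. A \emph{test of scale $r$ based at $x$} consists of an $r$--arc at $x$ and an $r$--arc at a point of $Y$ whose distance from $x$ is in $[5r,6r]$. Tests exist because $Y$ is unbounded and is connected by $M$--chains. The traces of the two arcs of a test are at distance at least $\rho(r)-2K'$. A \emph{bridge of the test} is a bridge between these traces.

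\emph{Claim. There is $r_0\ge M$ with the following property. Let $r\ge r_0$ and $Y,Y'\in\cY$. Let $x,y\in Y\cap N_C(Y')$ satisfy $r\le d(x,y)\le2r$. Then the bridges of all tests in $Y$ or $Y'$, with scale in $[r,2r]$ and based within $r$ of $x$, are dominated by the same $k$--block.}

Let $a$ be the least integer with $a^{k+1}/\mu\ge7MK'r$. Since $a=O(r^{1/(k+1)})$, we can choose $r_0\ge 100M$ so that, for $r\ge r_0$,
\[ a\ge\mu\qquad\text{and}\qquad\rho(r/2M)>2\mu a+2K'. \]
In particular the bridges of the tests have length at least $\mu a$. We check the hypothesis of Proposition \ref{prop_bridge} for the traces of their arcs. These arcs lie within $17r$ of $x$.

Let $B$ be a ball of radius at most $\mu a$, and let $Z=f^{-1}(N_{K'}(B))$. Then $\operatorname{diam}Z\le r/2M$, and the trace of a chain missing $Z$ misses $B$. Apply Definition \ref{def_thick} with $o\in Z\cap Y$, if there is such a point. We see that two points of $Y$ within $100r$ of each other, both at distance at least $r/10$ from $Z$, are joined by a chain of at most $Mr$ steps which misses $Z$. The same holds in $Y'$.

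Each arc has diameter at least $r$, so it contains a point at distance at least $r/3$ from $Z$. One of $x,y$ is also this far from $Z$, and from it we can pass to $Y'$ in one step. So the chosen points of any two arcs are joined by a chain of at most $2Mr+1$ steps which misses $Z$. If the traces of the two arcs miss $B$, we may also travel along them. This gives paths of length at most $7MK'r$, as required, and proves the claim.

Take $Y'=Y$ in the claim. Varying the base point along $M$--chains, and the scale by factors of at most $2$, we find that one block $\beta(Y)$ dominates the bridges of all tests in $Y$ of scale at least $r_0$. If $Y\cap N_C(Y')$ is unbounded, apply the claim to two distant points $x,y$ of this set, with $r=d(x,y)$. We get $\beta(Y)=\beta(Y')$.

For $x\in Y$, a bridge of a test of scale $r_0$ based at $x$ lies within a uniformly bounded distance of $f(x)$. It crosses a row with $k$--label $\beta(Y)$. Up to translation, there are only finitely many pairs consisting of a point of $W$ and a row whose walls all pass within this distance of it. Since labels are equivariant, $d(f(x),\beta(Y))$ is uniformly bounded.
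\end{proof}

By Lemma \ref{lem_index}, the next theorem implies Theorems \ref{thmA} and \ref{thmC}.

\begin{theorem}\label{thm_main}
Let $n,k\ge1$, let $X$ be thick of order at most $n$, and let $f:X\to W$ have compression $\rho\gg r^{1/(k+1)}$. Then $f(X)$ lies in a bounded neighborhood of an $(n+k-1)$--block.
\end{theorem}
\begin{proof}
We show by induction on $j\ge 1$ that if a family of subspaces of $X$ is thick of order at most $j$, then each member is mapped into a uniform neighborhood of a $(j+k-1)$--block. For $j=1$, Lemma \ref{lem_base} assigns the same $k$--block to all pieces of a member, and the pieces coarsely cover the member.

For $j>1$, each piece is mapped uniformly near a $(j+k-2)$--block. Since $\rho\to\infty$, the blocks of two pieces with unbounded coarse intersection also have unbounded coarse intersection. By Lemma \ref{lem_parent}, the blocks of all pieces of a member have the same parent, which contains them all.
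\end{proof}

\begin{corollary}\label{cor_qi}
Quasi-isometric Coxeter groups have the same hypergraph index. A Coxeter group which is thick of order at most $n$, where $n\ge1$, has hypergraph index at most $n$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_main} to the identity map of a Coxeter group $W$ which is thick of order at most $n$. It shows that $W_T$ has finite index for some essential $T\in\Lambda_n$. By (P3), $T$ contains the non-spherical components of $S$. It contains the spherical ones as well, since every maximal wide subset does. So $T=S$, which is the second statement. The first follows, because wideness and strong thickness of order at most $n$ are quasi-isometry invariants.
\end{proof}

\section{Sharpness}\label{sec_sharp}

In this section and the next, $W_\Gamma$ is the right-angled Coxeter group of a graph $\Gamma$, with adjacent vertices commuting. Killing all vertices outside $T$ defines a $1$--Lipschitz retraction onto $W_T$. For a non-adjacent pair $F=\{s^0,s^1\}$, we enumerate $W_F$ by setting $F(0)=1$ and $F(t)=F(t-1)s^{t\bmod2}$ for $t\in\Z$.

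\begin{example}\label{ex_five}
Theorem \ref{thmA} fails for $n=0$, as the following standard quasiflat shows (compare \cite{BKS}). Let $\Gamma$ consist of non-adjacent pairs $F_i$, $i\in\Z/5$, with $F_i$ joined to $F_{i+1}$. The five quadrants $\{F_i(s)F_{i+1}(t):s,t\ge0\}$ form a quasi-isometrically embedded plane, as the five retractions onto the groups $W_{F_i}$ show. Its image under each retraction is unbounded. So it is not near a coset of any proper special subgroup, and $\Gamma$ itself is not wide.
\end{example}

For Theorem \ref{thmB} we use the Grushin plane. This is $\R^2$ with a metric $d_G$ comparable to
\[ |D-D'|+\min\Big\{\sqrt{|x-x'|},\ \frac{|x-x'|}{\max\{|D|,|D'|\}}\Big\} \]
at points $(D,x)$ and $(D',x')$ \cite{Bel}. By a theorem of Seo \cite{Seo}, it has a bi-Lipschitz embedding $\iota$ into some $\R^p$. We may assume $p\ge2$, and we use the supremum norm on $\R^p$.

Let $\Gamma$ consist of non-adjacent pairs $P_i=\{s_i^0,s_i^1\}$ for $1\le i\le p$, pairs $F_\sigma$ for $\sigma\in\{0,1\}^p$, and one more pair $E$. Join any two of the pairs $P_1,\dots,P_p,E$. Join any two of the pairs $F_\sigma$. Finally, join $F_\sigma$ to $s_i^{\sigma_i}$ for each $i$.

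For $\epsilon\in\{0,1\}$ let $\theta^\epsilon(s)=1-d(s,2\Z+\epsilon)$, so that $\theta^0+\theta^1=1$. For $u\in\R^p$ let $\varphi_\sigma(u)=\prod_i\theta^{\sigma_i}(u_i)$. These functions are Lipschitz, and $\sum_{\sigma_i=\epsilon}\varphi_\sigma(u)=\theta^\epsilon(u_i)$. For $D\ge0$ define
\[ g(u,D)=\prod_iP_i(\lfloor u_i\rfloor)\cdot\prod_\sigma F_\sigma(\lfloor D\varphi_\sigma(u)\rfloor)\in W_\Gamma. \]
Below, $\approx$ and $\gtrsim$ allow multiplicative and additive constants, while $\asymp$ allows multiplicative constants only.

\begin{lemma}\label{lem_cone}
With $\delta=|u-u'|$, we have $d(g(u,D),g(u',D'))\approx\delta+|D-D'|+D\min\{1,\delta\}$.
\end{lemma}
\begin{proof}
Put $t_\sigma=\lfloor D\varphi_\sigma(u)\rfloor$, $t'_\sigma=\lfloor D'\varphi_\sigma(u')\rfloor$ and $q=\prod_iP_i(\lfloor u_i\rfloor)^{-1}P_i(\lfloor u'_i\rfloor)$. Let $\Sigma$ be the set of $\sigma$ such that $F_\sigma$ commutes with every letter of $q$. Letters of $F_\sigma$ can cancel across $q$ only if $\sigma\in\Sigma$. So the distance is exactly
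\[ \ell=|q|+\sum_{\sigma\in\Sigma}|t_\sigma-t'_\sigma|+\sum_{\sigma\notin\Sigma}(t_\sigma+t'_\sigma). \]
Hence $\ell\gtrsim\delta$ and $\ell\gtrsim|D-D'|$. Choose $i$ with $|u_i-u_i'|=\delta$. There are three cases.
\begin{itemize}
\item If $\lfloor u_i\rfloor=\lfloor u_i'\rfloor$, the terms with $\sigma_i=0$ contribute at least $|D\theta^0(u_i)-D'\theta^0(u_i')|-O(1)$.
\item If the integer parts differ by one, let $j$ be the larger. The indices with $\sigma_i\not\equiv j\pmod 2$ are not in $\Sigma$, and they contribute $D|u_i-j|+D'|u_i'-j|-O(1)$.
\item If they differ by more, then $\Sigma$ is empty and $\ell\ge D-O(1)$.
\end{itemize}
In each case $\ell\ge D\min\{1,\delta\}-|D-D'|-O(1)$. This proves the lower bound.

The upper bound is clear if $\delta\ge1$. Suppose $\delta<1$. For each $\sigma\notin\Sigma$, some function $\theta^{\sigma_i}$ vanishes between $u_i$ and $u_i'$, so $\varphi_\sigma(u),\varphi_\sigma(u')\le\delta$. For $\sigma\in\Sigma$ we use that $\varphi_\sigma$ is Lipschitz. Thus $\ell=O(1+D\delta+|D-D'|)$.
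\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Define $f:\Z^2\to W_\Gamma$ by
\[ f(x,y)=g\big(\iota(\sqrt y,x),\sqrt y\big)\ \text{ for }y\ge0,\qquad f(x,y)=f(x,0)E(-y)\ \text{ for }y\le0. \]
Consider points $(x,y)$ and $(x',y')$ with $y\ge y'\ge0$, at distance $t\ge1$. Put $D=\sqrt y$. The Grushin distance between $(\sqrt y,x)$ and $(\sqrt{y'},x')$ is $\delta\asymp t/(D+\sqrt t)$. By Lemma \ref{lem_cone}, the distance between their images under $f$ is $\approx\delta+D\min\{1,\delta\}$. This is bounded if $t=1$. If $t\ge y$, it is $\gtrsim\delta\asymp\sqrt t$. If $t\le y$, it is $\gtrsim\min\{D,t\}\ge\sqrt t$.

Since $E$ commutes with $f(x,0)$, the map $f$ is Lipschitz on the lower half-plane too. Killing $E$ sends $f(x,y)$ to $f(x,\max\{y,0\})$, and retracting onto $W_E$ sends it to $E(\max\{-y,0\})$. So the lower bound $\gtrsim\sqrt t$ holds on all of $\Z^2$.

By Theorem \ref{thm_main}, a coset of a special subgroup of index at most $1$ lies near a $1$--block. So it remains to show that $f(\Z^2)$ is not near a $1$--block. Let $T_0=P_1\cup\dots\cup P_p\cup E$, a wide set. It contains all neighbors of the vertices of $E$, and all common neighbors of any non-adjacent pair in $T_0$. Hence a wide set which meets $E$, or which contains a non-adjacent pair of $T_0$, lies in $T_0$. The non-adjacent pair of a slab lies in no wide set. So an essential hyperedge of $\Lambda_1$ is either equal to $T_0$ or disjoint from $E$. Every $1$--block therefore has bounded image under the retraction onto $\prod_\sigma W_{F_\sigma}$ or under the retraction onto $W_E$. But $f(\Z^2)$ has unbounded image under both.
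\end{proof}

\section{The order of algebraic thickness}\label{sec_alg}

In Theorem \ref{thmD}, the inequality $a\le2h-1$ is from \cite[Section 6]{Lev19}, and $a\ge h$ follows from \cite{Lev22}. We construct groups realizing the values in between. The obstruction is the retraction used in \cite[Section 7]{Lev19}. Theorem \ref{thmA} and Lemma \ref{lem_malnormal} below allow us to apply it at each of several levels.

\textbf{For the rest of the section we fix $h\ge1$ and $0\le t\le h-1$.} Let $\Gamma_1$ be obtained from a path with $3(h+5)$ vertices by replacing each vertex with a non-adjacent pair and each edge with the join of the two pairs. Mark $h+5$ vertices of $\Gamma_1$ at pairwise distance at least $3$. Five of them form a set $U_1$, which we identify with $\Z/5$. Call the others $z_1,\dots,z_h$.

Let $c_j=1$ for $j$ odd and $c_j=2$ for $j$ even. For $1\le j<h$, form $\Gamma_{j+1}$ by adding to $\Gamma_j$ a set $U_{j+1}$ of pairwise non-adjacent vertices. Each $x\in U_{j+1}$ is joined to a pair $K_x\subset\Gamma_j$, as follows.
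\begin{itemize}
\item If $j\le t$, then $U_{j+1}$ is a copy of $\Z/5$, and $K_i=\{i,i+c_j\}\subset U_j$.
\item If $j=t+1$, then $U_{j+1}$ is one vertex $x$, and $K_x=\{0,c_j\}\subset U_j$.
\item If $j>t+1$, then $U_{j+1}$ is one vertex $x$, and $K_x=U_j\cup\{z_j\}$.
\end{itemize}
Put $W_j=W_{\Gamma_j}$. Each $K_x$ meets $U_j$. So a vertex outside $\Gamma_j$ has two neighbors in $\Gamma_j$ only if it lies in $U_{j+1}$.

\begin{lemma}\label{lem_graph}
No cycle of length at most $4$ in $\Gamma_h$ leaves $\Gamma_1$. The graph $\Gamma_h$ is triangle-free and has hypergraph index $h$, and its $1$--blocks are the cosets of $W_1$.
\end{lemma}
\begin{proof}
Consider a vertex of highest level in a short cycle. It suffices to check that, for $x\in U_{j+1}$, the pair $K_x$ is non-adjacent and has no other common neighbor in $\Gamma_{j+1}$. For $j\le t+1$ this holds because $2c_j\ne0$ and $c_j\ne\pm c_{j-1}$ in $\Z/5$, and because marked vertices are far apart in $\Gamma_1$. For $j>t+1$, the neighbors of $z_j$ in $\Gamma_j$ are unmarked vertices of $\Gamma_1$. The vertex of $U_j$ is adjacent neither to these nor to $z_j$.

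So $\Gamma_h$ is triangle-free, and every wide subset lies in $\Gamma_1$. The maximal ones consist of three consecutive pairs, and they are all equivalent. Each slab is a path on three vertices, whose only non-adjacent pair lies in no other hyperedge of $\Lambda_0$. The sets $K_x\cup\{x\}$ are slabs. By induction, $\Gamma_j$ is the only essential hyperedge of $\Lambda_j$ and all other hyperedges are slabs. Indeed, taking the parent of $\Gamma_j$ adds exactly the vertices with two neighbors in $\Gamma_j$.
\end{proof}

\begin{lemma}\label{lem_malnormal}
Let $g\in W_h\setminus W_j$, and suppose that $W_j\cap gW_jg^{-1}$ is infinite. Then $g\in W_{j+1}$, and the intersection is conjugate in $W_j$ to $W_{K_x}$ for some $x\in U_{j+1}$. Consequently, if $G\le W_h$ is not virtually cyclic and has a finite-index subgroup in $W_j$, then $G\le W_j$.
\end{lemma}
\begin{proof}
We may assume that $g$ is shortest in $W_jgW_j$. Distinct generators are not conjugate, so by (P1) the intersection is $W_K$, where $K$ is the set of vertices of $\Gamma_j$ commuting with $g$. This set contains a non-adjacent pair, and every letter of $g$ is a common neighbor of the pair. Some letter $x$ of $g$ is outside $\Gamma_j$. So $x\in U_{j+1}$ and the pair is $K_x$. By Lemma \ref{lem_graph}, $g=x$ and $K=K_x$.

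For the last statement, if $g\in G$ then $W_j\cap gW_jg^{-1}$ contains a finite-index subgroup of $G$. So it is not virtually cyclic, and $g\in W_j$.
\end{proof}

Put $a_1=1$, and let $a_{j+1}=a_j+2$ for $j\le t$ and $a_{j+1}=a_j+1$ for $j>t$. Then $a_h=h+t$. Let $\pi_j:W_j\to W_{U_j}$ be the retraction. In the rest of the section, ``order'' means order of algebraic thickness.

\begin{lemma}\label{lem_subgroups}
Let $G\le W_h$ be undistorted.
\begin{enumerate}
\item If $1\le j\le h$ and $G$ has order at most $a_j$, then $G$ is conjugate into $W_j$.
\item If $1\le j<h$ and $G$ has order at most $a_j+1$, then $G$ is conjugate to a subgroup of $W_{j+1}$ with finite image under $\pi_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G$ has order at most $1$, then Theorem \ref{thm_main} puts it in a bounded neighborhood of a coset of $W_1$. So a finite-index subgroup of $G$ is conjugate into $W_1$. Lemma \ref{lem_malnormal} now gives (1) for $j=1$.

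Assume (1) for $j$, and let $G$ have order at most $a_j+1$ with respect to subgroups $G_i$. Then $G_i\le g_iW_jg_i^{-1}$ for some $g_i$. These subgroups are connected by infinite intersections, so by Lemma \ref{lem_malnormal} the cosets $g_iW_{j+1}$ all coincide. After conjugating, $g_i\in W_{j+1}$ for all $i$. The $G_i$ then generate a subgroup of $\ker\pi_{j+1}$ which has finite index in $G$. By Lemma \ref{lem_malnormal}, $G\le W_{j+1}$. This is (2) for $j$. If $j>t$, it also gives (1) for $j+1$.

Finally let $j\le t$, and let $G$ have order at most $a_j+2$ with respect to subgroups $G_i$. By (2), there are $g_i$ such that $g_i^{-1}G_ig_i$ lies in $W_{j+1}$ and has finite image under $\pi_{j+1}$. Suppose that $G_i\cap G_{i'}$ is infinite and $g_iW_{j+1}\ne g_{i'}W_{j+1}$. By Lemma \ref{lem_malnormal}, $g_i^{-1}(G_i\cap G_{i'})g_i$ lies in a $W_{j+1}$--conjugate of $W_{K_x}$, for some $x\in U_{j+2}$. Since $j+1\le t+1$, we have $K_x\subset U_{j+1}$. So $\pi_{j+1}$ is injective on this conjugate, a contradiction. Hence the cosets $g_iW_{j+1}$ coincide, and Lemma \ref{lem_malnormal} gives (1) for $j+1$.
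\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Lemma \ref{lem_graph}, $W_h$ is $2$--dimensional and has hypergraph index $h$. We show that its order is $a_h=h+t$.

The group $W_1$ has order at most $1$ with respect to its maximal wide special subgroups. Suppose that $W_j$ has order at most $a_j$, and let $x\in U_{j+1}$. The subgroups $W_j$ and $xW_jx$ meet in $W_{K_x}$, and they generate a subgroup of index $2$ in $\langle W_j,x\rangle$. So $\langle W_j,x\rangle$ has order at most $a_j+1$. If $j>t$, this group is $W_{j+1}$. If $j\le t$, the five groups $\langle W_j,x\rangle$ generate $W_{j+1}$ and meet pairwise in $W_j$. In both cases $W_{j+1}$ has order at most $a_{j+1}$.

Now suppose that $W_h$ has order at most $a_h-1$. If $h=1$, this says that $W_1$ is wide, which is false. If $h-1>t$, then $a_h-1=a_{h-1}$, and Lemma \ref{lem_subgroups}(1) conjugates $W_h$ into the proper subgroup $W_{h-1}$, which is impossible. If $1\le h-1=t$, then $a_h-1=a_{h-1}+1$, and Lemma \ref{lem_subgroups}(2) says that $\pi_h(W_h)$ is finite. But this group is a free product of five groups of order $2$.
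\end{proof}

\end{document}
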